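# PSPACE-Completeness and Inapproximability of the Energy Barrier of Classical and Quantum Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy barrier of a code is the least number of checks that must be violated at one time when one codeword is turned into another by single-bit flips. We prove that deciding whether the barrier is at most a given number is PSPACE-complete, even if every row and column of the parity-check matrix has weight at most three. For codes on $N$ bits, it is PSPACE-hard to approximate the barrier within $N^{1/24}$. Using a recent theorem of Hair and Sahai, we also show that approximation within $N^{1-\varepsilon}$ is NP-hard, which is the best possible exponent.

We then carry these results over to the usual models of passive memory: local classical codes in two dimensions, quantum LDPC codes, and local stabilizer codes in three dimensions. In each model the barrier is PSPACE-complete to compute and PSPACE-hard to approximate within a polynomial factor.

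## 1 Introduction

**Motivating Problem: Energy Barriers.** A code defines a physical system whose energy is the number of violated checks. Thermal noise changes one bit or qubit at a time, so to corrupt the stored information it has to pass through states of higher energy. The lowest such pass is the *energy barrier*, a basic measure of a candidate self-correcting memory. Bravyi and Terhal [3] showed that it is bounded for two-dimensional stabilizer codes. It has since been estimated family by family, for example for the cubic code [2], layer codes [21] and hypergraph products [24]. We ask how hard it is to compute or estimate the barrier of a given code.

For the Ising ferromagnet on a connected graph, a standard submodularity argument shows that no spin needs to flip twice. The barrier is then the cutwidth of the graph. Cutwidth is NP-complete [6], can be approximated within a polylogarithmic factor [11], and admits no constant-factor approximation under the Small Set Expansion hypothesis [22]. Middleton [15] proved NP-completeness for barriers to interface motion in random media.

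PSPACE-completeness is known for connectivity of the solutions of nonlinear Boolean constraints [8], and for a version of ground state connectivity of general local Hamiltonians [7]; see [9] for commuting Hamiltonians. These results do not apply to parity checks. To our knowledge, it was not known whether the energy barrier problem for linear or stabilizer codes is in NP, or whether any constant-factor approximation is NP-hard.

We prove that the problem is PSPACE-complete for each class below, with the following inapproximability factors.

| Class of codes | PSPACE-hard | NP-hard |
|---|---|---|
| Classical, $N$ bits, row and column weight $\le 3$ | $N^{1/24}$ | $N^{1-\varepsilon}$ |
| Classical, local on an $L\times L$ grid | $L^{1/24}$ | $L^{1-\varepsilon}$ |
| Quantum CSS LDPC, $N$ qubits | $N^{1/48}$ | $N^{1/2-\varepsilon}$ |
| Quantum CSS, local on an $L\times L\times L$ grid | $L^{1/48}$ | $L^{1/2-\varepsilon}$ |

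The two classical NP-hardness exponents are optimal. We do not claim this for the others.

**Hardness Framework.** Bit flips commute and can always be undone, and no flip is ever forbidden. The only source of logic is therefore the bound on the energy. We represent a machine configuration by a sparse pattern of violated checks, and each machine step by a gadget that carries this pattern to the next one. A path with energy to spare can create many patterns at once and try to recombine their pieces. We prevent this with an algebraic encoding in which every sparse pattern splits into whole configurations and a remainder. A second device keeps the remainder from passing through any gadget.

**Roadmap.** Section 2 defines the problems. Section 3 proves PSPACE-completeness, first for arbitrary matrices and then for weight three. Section 4 obtains the optimal approximation exponent. Section 5 treats local and quantum codes.

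## 2 Energy Barriers and Bit Programs

### 2.1 Matrix Formulation

Let $H$ be a matrix over $\mathbb F_2$. Its columns are *bits*, its rows are *checks*, and the *energy* of a word $x$ is the Hamming weight $|Hx|$. A *path* is a sequence of words that starts at $0$, with consecutive words differing in one bit. Its *peak* is its largest energy. The *energy barrier* $\Delta(H)$ is the least peak of a path that ends at a nonzero codeword, or $\infty$ if there is no such codeword.

For a stabilizer code with given generators, the energy of a Pauli operator is the number of generators with which it anticommutes. A path starts at the identity and changes one qubit per step. The barrier is the least peak of a path that ends at a nontrivial logical operator [3].

The decision problem asks whether $\Delta\le b$. It is in PSPACE in both settings: we guess the path one step at a time and apply Savitch's theorem [19]. We call the barrier *hard to approximate within $\gamma$* if, for inputs with $b\ge1$, it is hard to distinguish $\Delta\le b$ from $\Delta>\gamma b$.

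### 2.2 Bit Programs

A *bit program* has $n\ge 3$ cells and a finite set of states. Each state $u$ reads a fixed cell $i(u)$. For each $b\in\{0,1\}$ it has at most one *instruction*, of the form "if the cell holds $b$, write $b'$ and enter $u'$." We allow the cells to hold arbitrary elements of a field. The program stops if no instruction applies.

The *configuration graph* has a directed edge for each application of an instruction. Its out-degrees are at most one, so every undirected cycle in it is a directed cycle. This familiar link between deterministic and undirected reachability appears in [12].

**Lemma 1.** *Every language in PSPACE has a polynomial-time reduction to bit programs with the following property. For a yes-instance, the configuration graph has a cycle that uses some instruction exactly once. For a no-instance, it has no cycle.*

**Proof.** Take a deterministic polynomial-space Turing machine with a binary tape. The cells hold the tape and a binary counter large enough for the running time. The states record the machine's state and head position.

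From a start state $u_0$, the program writes the input and simulates the machine, incrementing the counter before each step. It stops on rejection or overflow. On acceptance it sets all cells to $0$ in order and enters $u_0$. The last instruction of this sweep is the only way to enter $u_0$. An accepting run thus gives a cycle that uses this instruction once.

Conversely, consider any cycle. Every cell it reads is Boolean, and we may set the other cells to $0$. The counter increases throughout the simulation, so the cycle must pass through the sweep. It therefore contains $u_0$ with all cells zero, and the machine accepts. ∎

## 3 PSPACE-completeness

### 3.1 Arbitrary Parity-Check Matrices

**Reduction.** We encode the contents of the cells as a polynomial, and the polynomial as a table of its values. Each instruction becomes a long chain of tables, in which neighboring tables are required to agree. A cycle of the program lets us push one table around the chains and return to zero energy. We will show that every low path to a nonzero codeword yields such a cycle.

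Fix a program with $n$ cells and an integer $R\ge n$. Let $q$ be the power of two with $16n^4R^4\le q<32n^4R^4$, and put
$$d=n-2,\qquad h=2nR^2,\qquad E=Rq/16 .$$
Let $F=\mathbb F_q$. Choose distinct $t_1,\dots,t_n\in F$, and let $A=F\setminus\{t_1,\dots,t_n\}$.

**Tables.** A *table* is a subset $f$ of $A\times F$, viewed as a vector over $\mathbb F_2$. Its *row* $a$ is $f_a=\{y:(a,y)\in f\}$. For a polynomial $P\in F[X]$, write $[P]=\{(a,P(a)):a\in A\}$. For a finite set $Z$ of polynomials, write $[Z]=\sum_{P\in Z}[P]$. Sums of sets are always taken modulo two.

The *power sums* of $f$ are
$$p_j(a)=\sum_{y\in f_a}y^j\qquad(0\le j\le h),$$
with $0^0=1$. They are $\mathbb F_2$-linear in $f$. We call $f$ *consistent* if each $p_j$ agrees on $A$ with a polynomial of degree at most $dj$. For example, $[P]$ is consistent when $\deg P\le d$. Consistency is expressed by $\kappa\le(h+1)q\log_2q$ binary linear equations, which can be computed in time polynomial in $q$.

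We call $f$ a *ghost* if all its power sums vanish. By the Vandermonde determinant, a nonempty row of a ghost has at least $h+2$ elements.

Power-sum constraints and their analysis by Hankel determinants come from OpenAI's reduction for the closest vector and nearest codeword problems [16]; see also [5]. We need a complete description of the sparse consistent tables. For this we use the Weil bound in the following form: an irreducible polynomial in $F[X,Y]$ of total degree $\delta$ has at most $q+\delta^2\sqrt q$ zeros in $F^2$. For absolutely irreducible polynomials this follows from [1]. For the others, Bézout's theorem gives at most $\delta^2$ zeros.

**Lemma 2.** *A consistent table $f$ with $|f|\le Rq/8$ is the sum of a ghost and a table $[Z]$, where $Z$ consists of at most $R$ polynomials of degree at most $d$.*

**Proof.** Regard the $p_j$ as polynomials in $X$. For $k\le R$, let $D_k=\det(p_{i+l})_{0\le i,l<k}$, with $D_0=1$. Then $\deg D_k\le dk(k-1)$.

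At $X=a$ the matrix is $MM^{\mathsf T}$, where $M$ is the $k\times|f_a|$ Vandermonde matrix of the row $f_a$. Hence $D_k(a)=0$ if $k>|f_a|$, and $D_k(a)\ne0$ if $k=|f_a|$.

Let $\rho\le R$ be the largest index with $D_\rho\ne0$, and put $D=D_\rho$. Call $a\in A$ *good* if $|f_a|\le R$ and $D(a)\ne0$. Every good row has exactly $\rho$ elements, and there are at least $q-n-q/8-nR^2\ge3q/4$ good rows.

*The good rows lie on one curve.* Put $s=nR^2$, so that $s>d\rho(\rho-1)\ge\deg D$. For $k\in\{1,s\}$, define
$$W_k(X,Y)=\det\Big(\sum_{m=0}^k\binom km Y^{k-m}p_{m+i+l}(X)\Big)_{0\le i,l<\rho}.$$
All the indices are at most $h$. At a good $a$, the same factorization gives
$$W_k(a,Y)=D(a)\prod_{y\in f_a}(Y+y)^k .$$

Give $X$ weight $1$ and $Y$ weight $d$. Then $W_k$ has weighted degree at most $d\rho(k+\rho-1)$. So $W_1^s$ and $D^{s-1}W_s$ both have degree at most $sd\rho^2<3q/4$ in $X$. They agree at every good $a$, and are therefore equal.

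The polynomial $g=W_1/D\in F(X)[Y]$ is monic of degree $\rho$ and satisfies $Dg^s=W_s$. By Gauss's lemma, the $s$th power of its least common denominator divides $D$. Since $s>\deg D$, we get $g\in F[X,Y]$. Moreover, $W_s$ has weighted degree less than $s(d\rho+1)$, so $g$ has weighted degree at most $d\rho$.

*The curve splits.* Factor $g$ into irreducibles that are monic in $Y$. At each good $a$ we have $g(a,Y)=\prod_{y\in f_a}(Y+y)$. A factor of degree at least two in $Y$ would thus have at least $3q/2$ zeros. Its total degree is at most $nR$, so the Weil bound allows it at most $5q/4$.

Hence $g=\prod_{i=1}^\rho(Y+P_i(X))$. The $P_i$ are distinct, and the bound on the weighted degree forces $\deg P_i\le d$. Let $Z=\{P_1,\dots,P_\rho\}$. The table $f+[Z]$ is consistent, and its good rows are empty. Its power sums have degree at most $dh<3q/4$, so they vanish. ∎

**Lemma 3.** *If $Z$ is a set of at most $2R$ polynomials of degree less than $n$, and $\gamma$ is a ghost, then $|[Z]+\gamma|\ge|Z|q/2$.*

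**Proof.** The members of $Z$ take distinct values at $q-n-2nR^2\ge q/2$ or more points $a\in A$. At such a point, row $a$ of $[Z]+\gamma$ has $|Z|$ elements if $\gamma_a$ is empty. Otherwise it has at least $h+2-|Z|\ge|Z|$. ∎

**Instructions.** We identify the contents of the cells with the polynomial $P$ of degree less than $n$ whose value at $t_i$ is the content of cell $i$. Let $\Lambda_i$ be the polynomial that represents a $1$ in cell $i$ and zeros elsewhere.

Let $e$ be an instruction that reads $b$ in cell $i$ and writes $b'$. Its applications correspond bijectively to the polynomials $Q$ of degree at most $d$. The application $(e,Q)$ takes
$$\alpha_e(Q)=b+(X-t_i)Q\qquad\text{to}\qquad\beta_e(Q)=\alpha_e(Q)+(b+b')\Lambda_i .$$
Evaluating these formulas at $X=a$ gives an affine permutation of $F$ for each $a\in A$. Thus $\alpha_e$ and $\beta_e$ also act on tables. They preserve weights and ghosts, and they take $[Q]$ to $[\alpha_eQ]$ and $[\beta_eQ]$.

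**Segment Gadgets.** A *segment* $\sigma$ is a sequence of $(E+1)\kappa$ tables, called *stages*, together with a distinguished row $a(\sigma)\in A$. The entries of the stages are the bits of our code. The stages are divided into $E+1$ consecutive *blocks* of $\kappa$ stages each. A segment has two kinds of checks.

- *Consistency checks.* The $k$th stage of each block satisfies the $k$th consistency equation.
- *Link checks.* Consecutive stages agree, with one check per entry. Each link check in row $a(\sigma)$ is listed $q$ times.

A block is *clean* if no check internal to it is violated. Its stages are then all equal to one consistent table. At energy at most $E$, every segment has a clean block.

**Wiring.** We make a *node* for each state of the program. An instruction $e$ from $u$ to $u'$ becomes a chain of $|A|$ segments from node $u$ to node $u'$, one for each choice of distinguished row. Consecutive segments meet at new nodes.

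Each end of a segment $\sigma$ at a node $v$ carries a map $\phi_{\sigma,v}$. This map is $\alpha_e$ at the start of the chain, $\beta_e$ at its end, and the identity at the new nodes. The *node checks* at $v$, one per entry, say that the images of the end stages at $v$ sum to zero.

Let $H$ be the resulting matrix. Its columns have weight at most $2q+1$.

**Lemma 4.** *If the program has a cycle that uses some instruction exactly once, then $\Delta(H)\le3q$.*

**Proof.** Follow the cycle from a configuration $(u_0,P_0)$. For each edge $(e,Q)$, add $[Q]$ to all the stages of $e$ in order, one bit at a time. On arrival at $(u,P)$, the syndrome is the sum of $[P_0]$ at node $u_0$ and $[P]$ at node $u$.

While a stage is being changed, $[P_0]$ contributes at most $q$ to the energy. Each entry of $[Q]$ contributes a violation just before or just after that stage. This violation counts at most $q$ times in the distinguished row and once in every other row, for a total of less than $2q$. Only the current stage can violate its consistency check. So the peak is at most $3q$.

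At the end of the cycle the syndrome vanishes. The stages of the instruction used once hold a table $[Q]\ne0$, so the codeword is nonzero. ∎

**Lemma 5.** *If a path with $\tau$ steps and peak at most $E$ ends at a nonzero codeword of $H$, then the configuration graph has a cycle of length at most $R\tau$.*

**Proof.** As we follow the path, we maintain for each segment $\sigma$ a table $y_\sigma$ and a set $Z_\sigma$ of polynomials of degree at most $d$. Initially both are empty. For each node $v$, put $B_v=\sum_{\sigma\ni v}\phi_{\sigma,v}(Z_\sigma)$. We keep three invariants:

1. $y_\sigma$ is the current value of a clean block of $\sigma$.
2. $y_\sigma+[Z_\sigma]$ is a ghost whose row $a(\sigma)$ is empty.
3. $|B_v|\le R/8$.

The distance between two stages of a segment is at most the number of its violated link checks. So invariant 1 implies
$$\Big|\sum_{\sigma\ni v}\phi_{\sigma,v}(y_\sigma)\Big|\le\text{the current energy}.\tag{$*$}$$
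By invariant 2, the table on the left is $[B_v]$ plus a ghost.

Suppose that a bit of $\sigma$ flips. The clean blocks of the other segments are unaffected. Choose a block of $\sigma$ that is clean after the flip, and let $y'$ be its value.

The table $f=y_\sigma+y'$ is consistent, and $|f|\le E+1\le Rq/8$. Because of the repeated link checks, its row $a(\sigma)$ has at most $E/q+1$ elements. Lemma 2 gives $f=[Z]+\gamma$ with $|Z|\le R$ and $\gamma$ a ghost. Row $a(\sigma)$ of $\gamma$ has at most $R+E/q+1<h+2$ elements, so it is empty.

Replace $y_\sigma$ by $y'$ and $Z_\sigma$ by $Z_\sigma+Z$. This restores invariants 1 and 2. At the two ends of $\sigma$, the sets $B_v$ now have size at most $R/8+R\le2R$. Lemma 3 and $(*)$ then give $|B_v|\le2E/q=R/8$, which restores invariant 3.

At the end of the path the energy is zero, so Lemma 3 and $(*)$ show that every $B_v$ is empty. At the new nodes, this says that all segments of an instruction $e$ have the same set $Z_e$. At the state nodes, it says that the edge set
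$$\mathcal Z=\{(e,Q):Q\in Z_e\}$$
has even degree at every configuration. Also $|\mathcal Z|\le R\tau$. If $\mathcal Z$ is nonempty, it contains the required cycle.

Suppose that $\mathcal Z$ is empty. At zero energy, all stages of an instruction hold the same table. By invariant 2, each distinguished row of this table is empty. Every row is distinguished in some segment of the chain, so the table is zero. The codeword is then zero, a contradiction. ∎

### 3.2 Matrices of Weight Three

The matrix $H$ has heavy rows and columns. We remove them by splitting each bit and each check into many. Tying the copies of a bit together with an expander is the method of Papadimitriou and Yannakakis [17].

A *splitting* of a matrix $H$ consists of:

- a connected multigraph $K_j$ for each bit $j$;
- a path graph $T_i$ for each check $i$;
- for each entry $H_{ij}=1$, a *joint* between a vertex of $K_j$ and a vertex of $T_i$, with no vertex in two joints.

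The bits of the new matrix $H'$ are the vertices of the $K_j$ and the edges of the $T_i$. Each edge of $K_j$ is a check on its two endpoints. Each vertex of $T_i$ is a check on its incident edges and on the bit joined to it, if there is one.

In a *path splitting*, each $K_j$ is a path graph of any length. In an *expander splitting*, $K_j$ has one vertex per joint (a single vertex if there are no joints) and bounded degree. We also require that each set $S$ of at most half of its vertices has at least $|S|$ outgoing edges. Standard explicit expanders, with repeated edges, provide such graphs.

**Lemma 6.** *Let $H$ have column weight at most $w$, where $w\ge1$, and let $H'$ be a splitting of either kind.*

1. *$\Delta(H')\le\Delta(H)+O(w)$.*
2. *A path to a nonzero codeword of $H'$ with peak $p$ yields a path to a nonzero codeword of $H$ with no more steps. Its peak is at most $p$ for an expander splitting, and at most $wp$ for a path splitting.*
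3. *A path splitting has row and column weight at most three. It has full row rank if $H$ does.*

**Proof.** Lift a word $x$ by giving every vertex of $K_j$ the value $x_j$, and setting the edges of $T_i$ so that only its first vertex can be violated. The lift is unique and has energy $|Hx|$. The codewords of $H'$ are exactly the lifts of the codewords of $H$.

To simulate a flip of $x_j$, flip the vertices of $K_j$ one by one, in order if $K_j$ is a path. Then move each of the at most $w$ new violations to the start of its path $T_i$. This takes $O(w)$ extra energy, which proves part 1.

For part 2, decode $x_j$ as the majority on $K_j$, with ties going to $0$. One flip changes at most one decoded bit. If the decoded word violates check $i$, then $T_i$ has a violated vertex or is joined to a bit that disagrees with its majority. In an expander $K_j$, the number of such bits is at most the number of violated edges. In a path $K_j$, it is at most $w$ times that number.

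For part 3, the weight bounds are immediate. Suppose that a set of checks of $H'$ sums to zero. It contains all or none of each $T_i$. Adding up the columns of each $K_j$ shows that the corresponding rows of $H$ sum to zero, so the set contains no $T_i$. The remaining checks are edges of a forest, and these are independent. ∎

To *sparsify* $H$, apply an expander splitting and then a path splitting, with all paths as short as possible. The first step makes the column weights bounded. So the result $H''$ has weights at most three, and
$$\Omega(\Delta(H))\le\Delta(H'')\le\Delta(H)+O(w).$$
Its size is linear in the number of columns and nonzero entries of $H$.

**Theorem 7.** *The energy barrier problem is PSPACE-complete for matrices with row and column weight at most three. For such matrices with $N$ columns, approximation within $N^{1/24}$ is PSPACE-hard.*

**Proof.** Take the program from Lemma 1. Let $S$ bound its numbers of cells and instructions, and set $R=S^{50}$. Build $H$ and sparsify it. By Lemmas 4 and 5, the barrier is $O(q)$ for a yes-instance and $\Omega(Rq)$ for a no-instance.

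There are at most $Sq$ segments. Each has $O(nR^3q^2\log q)$ stages, and each stage accounts for $O(q^2)$ nonzero entries. Hence
$$N=O(S^{22}R^{23}\log q)=O(R^{23.5}).$$
The ratio between the two cases is $\Omega(R)=\Omega(N^{1/23.5})$, which exceeds $N^{1/24}$ for large $S$. ∎

Weight three is the smallest for which this can hold. If every column has weight at most two, a nonzero code has barrier at most two, because we can walk around a cycle of the associated graph. If every row has weight at most two, the problem reduces to cutwidth.

The reduction also has an unconditional consequence.

**Corollary 8.** *There are matrices of weight three with $N\to\infty$ columns and finite barrier $\Delta$ such that every path to a nonzero codeword with peak at most $N^{1/24}\Delta$ has $2^{N^{\Omega(1)}}$ steps.*

**Proof.** Use the program that repeatedly increments an $n$-bit counter modulo $2^n$. All its cycles have length at least $2^n$, and its cycle through zero uses the overflow instruction once. Choose $R$ as in Theorem 7. Lemma 4 gives $\Delta=O(q)$. By Lemmas 6 and 5, a path with the stated peak has at least $2^n/R$ steps. Both $R$ and $N$ are polynomial in $n$. ∎

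## 4 The Optimal Approximation Exponent

If we ask only for NP-hardness, we can reach the largest possible factor. We start from the following theorem of Hair and Sahai [10, Theorem 1.6]. For every fixed $0<\eta<1$, given a binary parity-check matrix with $n$ columns and a positive integer $r$, it is NP-hard to distinguish minimum distance at most $r$ from minimum distance greater than $n^{1-\eta}r$.

Large distance does not by itself give a large barrier, as the repetition code on a line shows. Tensor powers close this gap. Their barriers were studied by Zhao [23], and the following short estimate is all we need.

Given $H$ with $n$ columns, let $H_t$ have its bits on the grid $[n]^t$. It applies the checks of $H$ to every axis-parallel line.

**Lemma 9.** *If $\ker H$ has distance at least $2k$, then $\Delta(H_t)\ge k^{t-1}/2$.*

**Proof.** Nonzero codewords of the tensor code have weight at least $(2k)^t$. So a path to one of them contains a word whose support $S$ has exactly $k^t$ points.

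The Loomis–Whitney inequality [14] says that the sizes of the $t$ projections of $S$ along the axes have product at least $|S|^{t-1}$. In some direction, therefore, at least $k^{t-1}$ lines meet $S$. At most $k^{t-1}/2$ of these lines contain $2k$ or more points of $S$. Each of the others violates a check. ∎

**Theorem 10.** *For every fixed $0<\varepsilon<1$, approximating the energy barrier within $N^{1-\varepsilon}$ is NP-hard for matrices with $N$ columns and row and column weight at most three.*

**Proof.** Fix $\eta=\varepsilon/4$ and an integer $t>6/\varepsilon$, and take an instance $(H,r)$ of the distance problem. If $r\ge n^\eta$, then a no-instance has the zero code, and we decide the instance by Gaussian elimination. So assume $r<n^\eta$. We may also assume that $H$ has at most $n$ rows.

Sparsify $H_t$. Its columns have weight at most $tn$, so the result has $N=O(n^{t+1})$ bits.

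If $H$ has a nonzero codeword $c$ of weight at most $r$, we flip the bits of $c^{\otimes t}$ in any order. This shows that the barrier is $O(n^{1+\eta t})$. For a no-instance, Lemma 9 shows that it is $\Omega(n^{(1-\eta)(t-1)})$. The ratio is $\Omega(n^{t-2-2\eta t})$, and $t-2-2\eta t>(1-\varepsilon)(t+1)$. ∎

A finite barrier is at most $3N$ for these matrices, so the exponent cannot be improved.

## 5 Applications

We now transfer Theorems 7 and 10 to other classes of codes. Each transformation changes $\Delta+1$ by at most a constant factor, and the slack in the two proofs absorbs this loss. Zero codes can be recognized by Gaussian elimination. We therefore assume throughout that $H$ has a nonzero codeword, weights at most three, and $O(N)$ rows and columns.

A code is *local* on a grid if its bits or qubits and its checks are placed on the sites, $O(1)$ per site, with each check acting within $\ell_\infty$-distance one.

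### 5.1 Local Classical Codes in Two Dimensions

Choose a *spacing* $\mu\ge1$. We draw a path splitting of $H$ in a square of side $O(\mu N)$. The path $K_j$ runs along the vertical grid line $\mu j$, and $T_i$ runs along the horizontal grid line $\mu i$. We put a joint at their crossing when $H_{ij}=1$. Each bit or check that corresponds to an edge is placed at one of its endpoints. The resulting code is local, and every occupied site has a coordinate divisible by $\mu$.

**Theorem 11.** *For local classical codes on an $L\times L$ grid, the energy barrier problem is PSPACE-complete. Approximation is PSPACE-hard within $L^{1/24}$ and NP-hard within $L^{1-\varepsilon}$.*

**Proof.** Draw $H$ with spacing one and apply Lemma 6. ∎

The second exponent is again optimal, because any codeword can be flipped row by row with peak $O(L)$.

### 5.2 Quantum LDPC Codes

A quantum code must be protected against phase errors as well as bit flips. We obtain this protection from the hypergraph product of Tillich and Zémor [20]. Zhao, Doherty and Kim [24] bounded the barrier of such a product in terms of the barriers of its factors and their transposes. We have no control over $H^{\mathsf T}$. So we choose a second factor of full row rank, and adapt their argument to this case.

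**Lemma 12.** *Given $M$, we can construct in time polynomial in $M$ a matrix $G$ with $O(M)$ columns, bounded column weight, full row rank, and $M\le\Delta(G)<\infty$.*

**Proof.** The lossless expanders of [4] give constants $D\ge4$ and $\alpha>0$, and explicit bipartite graphs with the following properties. There are $N'$ left vertices of degree $D$ and at most $N'/2$ right vertices. Every left set $S$ of size at most $\alpha N'$ has at least $3D|S|/4$ neighbors. Take $N'=O(M)$ with $\alpha N'\ge M$.

Such a set has at least $D|S|/2$ unique neighbors. So the adjacency matrix $G_0$ satisfies $|G_0x|\ge2|x|$ whenever $|x|\le M$.

Go down the diagonal of $G_0$, and flip entry $(k,k)$ if the current $k$th leading principal minor is zero. The preceding minor is one, so the flip makes this minor one. The result $G$ has full row rank and a nonzero kernel. It satisfies $|Gx|\ge|x|$ for $|x|\le M$. Every path to a nonzero codeword therefore passes through a word of weight $M$, which has energy at least $M$. ∎

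Let $H$ be $m\times N$ and let $G$ be $m'\times N'$. The qubits of the product $\mathcal Q(H,G)$ are the entries of an $N\times N'$ matrix $x$ and an $m\times m'$ matrix $y$.

- A bit-flip error $(x,y)$ has syndrome $Hx+yG$. The stabilizers of this type are the pairs $(uG,Hu)$.
- A phase error $(x,y)$ has syndrome $xG^{\mathsf T}+H^{\mathsf T}y$. The stabilizers of this type are the pairs $(H^{\mathsf T}u,uG^{\mathsf T})$.

**Lemma 13.** *If $G$ has full row rank and $\Delta(H)\le\Delta(G)<\infty$, then $\Delta(\mathcal Q(H,G))=\Delta(H)$.*

**Proof.** Choose $g\in\ker G$ and an index $j$ with $g_j=1$. Run an optimal path for $H$ in column $j$ of $x$, as a bit-flip error. The energies are unchanged. At the end $xg\ne0$, so the error is not a stabilizer. This proves the upper bound.

Now consider a path with peak less than $\Delta(H)$ that ends at zero energy. Its bit-flip and phase parts are themselves such paths. We show that each of them ends at a stabilizer.

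For the bit-flip part, take any $g\in\ker G$. Each step changes at most one bit of $xg$, and $H(xg)=(Hx+yG)g$ has weight at most the energy. So $xg=0$ at the end. Since $g$ was arbitrary, $x=uG$ for some $u$. Then $(Hu+y)G=0$, and full row rank gives $y=Hu$.

For the phase part, take any $c\in\ker H$. In the same way, $c^{\mathsf T}x$ follows a path for $G$ with peak less than $\Delta(G)$, so it ends at zero. Hence $x=H^{\mathsf T}u$ for some $u$. After adding a stabilizer, we may assume that $x=0$ and $H^{\mathsf T}y=0$. Choose $B$ with $BG^{\mathsf T}=I$. Then $(0,y)$ is the stabilizer given by $u=yB$. ∎

**Theorem 14.** *For CSS codes on $N$ qubits with generator weight at most six and bounded qubit degree, the energy barrier problem is PSPACE-complete. Approximation is PSPACE-hard within $N^{1/48}$ and NP-hard within $N^{1/2-\varepsilon}$.*

**Proof.** Take $G$ from Lemma 12, with $M$ a sufficiently large constant multiple of the size of $H$. By Lemma 6, its shortest path splitting $G'$ has weights at most three, full row rank, and a finite barrier of at least $\Delta(H)$. The code $\mathcal Q(H,G')$ has quadratic size, and Lemma 13 applies. ∎

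### 5.3 Local Stabilizer Codes in Three Dimensions

Codes have been made local in three dimensions by subdivision [13, 18] and by the layer construction [21]. We need upper and lower bounds on the barrier together. For product codes, a direct form of subdivision supplies both.

**Theorem 15.** *For local CSS codes on an $L\times L\times L$ grid, the energy barrier problem is PSPACE-complete. Approximation is PSPACE-hard within $L^{1/48}$ and NP-hard within $L^{1/2-\varepsilon}$.*

**Proof.** Draw $H$ with spacing one, as in Section 5.1. This gives a code $H_1$ on $[0,\ell)^2$, where $\ell=O(N)$. Take $G$ from Lemma 12 and draw it with spacing $\ell$. This gives a code $G_1$ on a square of side $O(N^2)$.

By Lemma 6, $G_1$ has full row rank, and a suitable $M=O(N)$ ensures $\Delta(H_1)\le\Delta(G_1)<\infty$. By Lemma 13, the product $\mathcal Q(H_1,G_1)$ has barrier $\Delta(H_1)$.

Each qubit and generator of the product is indexed by a pair of objects, one from each drawing. So the product is local in four dimensions. We project it by
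$$(z_1,z_2,z_3,z_4)\mapsto(z_1+z_4,\ z_2+z_4,\ z_3+z_4).$$
Neighboring sites differ in just one coordinate, by one, so their images are within $\ell_\infty$-distance one.

It remains to bound the number of occupied sites with a given image $(a,b,c)$. Such a site is determined by $z_4$. Since $0\le z_1<\ell$, we have $a-\ell<z_4\le a$. One of $z_3$ and $z_4$ is divisible by $\ell$, so $z_4$ is congruent to $0$ or $c$ modulo $\ell$. There are thus at most two such sites. The projected code is local, with $L=O(N^2)$. ∎

## 6 Conclusion

We have shown that the energy barrier of a code is PSPACE-complete to compute, even though the checks are linear and the moves commute. Hardness persists for the sparsest possible matrices, for local stabilizer codes in three dimensions, and for approximation within a polynomial factor. In particular, unless NP = PSPACE, there is no general system of short certificates either for a high barrier or for a low one.

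Three questions remain.

1. **The PSPACE exponent.** We have not optimized $1/24$. Is approximation within $N^{1-\varepsilon}$ PSPACE-hard?
2. **The quantum exponent.** The hypergraph product halves our exponents. Is approximation within $L^{1-\varepsilon}$ NP-hard in three dimensions?
3. **Translation invariance.** Our codes vary from site to site. How hard is it to determine the growth of the barrier of a translation-invariant code from its unit cell?
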